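\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cs}{C^{*}}
\newcommand{\csr}{C^{*}_{r}}
\newcommand{\cc}{C_{c}}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\zop}{Z^{\mathrm{op}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\lip}[2]{{}_{G}\langle #1,#2\rangle}
\newcommand{\rip}[2]{\langle #1,#2\rangle_{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\xind}{\X\text{-}\!\Ind}
\newcommand{\clsp}{\overline{\operatorname{span}}\,}
\allowdisplaybreaks

\begin{document}

\title[Groupoid Equivalence via Integral Kernels]{The Equivalence Theorem
for Reduced Groupoid $C^{*}$-algebras via Integral Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L08, 22A22}
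\keywords{Groupoid equivalence, reduced $C^{*}$-algebra, Morita equivalence,
regular representation}

\begin{abstract}
A function on a groupoid equivalence is the kernel of an operator between
the regular representations of the two groupoids. This observation and the
Stone--Weierstrass Theorem give a short proof that equivalent groupoids have
Morita equivalent reduced $C^{*}$-algebras, compatibly with the equivalence
of their full $C^{*}$-algebras. We use no approximate identities and no
disintegration of representations, even for the full algebras.
\end{abstract}

\maketitle

\section*{Introduction}

An equivalence $Z$ between groupoids $G$ and $H$ makes $\cc(Z)$ a
$\cc(G)$--$\cc(H)$-bimodule with two inner products. By Renault's
Equivalence Theorem \cite[Theorem~2.8]{MRW}, it completes to a
$\cs(G)$--$\cs(H)$-imprimitivity bimodule $\X$. Sims and Williams
\cite[Theorems 13 and~17]{SW} proved that it also completes to a
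$\csr(G)$--$\csr(H)$-imprimitivity bimodule $\X_{r}$, that $\X_{r}$ is a
corner of the reduced algebra of the linking groupoid, and that $\X_{r}$ is
the quotient of $\X$ prescribed by the Rieffel correspondence. The Morita
equivalence of the reduced algebras can also be extracted from earlier work
on correspondences by Macho Stadler and O'uchi \cite{MO} and by Tu \cite{Tu}.

The proof in \cite{SW} equips the linking groupoid with a Haar system,
compares its regular representations with those of $G$ and $H$, and shows
that the two corners are full. The last step rests on the approximate
identity of \cite[Proposition~2.10]{MRW}, which is built from inner
products. The linking groupoid has remained the usual route: see
\cite{MT,SW2} for Fell bundles and \cite{CDW} for $L^{p}$-operator algebras.
For the full algebras, the arguments in \cite{MRW,SW} also require Renault's
Disintegration Theorem \cite{Ren87}. Buss, Holkar and Meyer \cite{BHM}
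removed the countability hypotheses there by proving a disintegration theorem
for Hilbert modules.

Our aim is to reach the same conclusions with less. For $\phi\in\cc(Z)$ and
$z\in Z$, the function
\[
  (\gamma,\eta)\mapsto\phi(\gamma^{-1}z\eta)
\]
is the kernel of an operator from $L^{2}(H^{s(z)})$ to $L^{2}(G^{r(z)})$,
and the actions and inner products on $\cc(Z)$ become products of operators.
The algebraic identities, the positivity of the inner products, the
boundedness of the actions and the equality of the two norms on $\cc(Z)$ then
need no separate proofs. What remains is fullness, which takes one
application of the Stone--Weierstrass Theorem.

That is the whole proof of the reduced equivalence theorem
(Theorem~\ref{thm-reduced}). The linking groupoid plays no part in it, and
the statement about corners follows afterwards by inspecting a $2\times2$
matrix of kernels (Theorem~\ref{thm-linking}). Compatibility with $\X$ takes
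a few more lines (Theorem~\ref{thm-quotient}). So that no difficulty is left
inside a citation, we also construct $\X$ (Proposition~\ref{prop-full}). An
$I$-norm estimate replaces the Disintegration Theorem in that construction.

The theorems are those of \cite{MRW,SW}, and the individual devices have
precedents. Viewing regular representations as families of integral operators
goes back to Connes \cite{Con} and Renault \cite{Ren80}. Lifting a function
on $G$ to $Z*_{s}Z$ with a cutoff function, as in Lemma~\ref{lem-full}, is
how Holkar \cite{Hol}, extending \cite[Theorem~7.8]{Tu}, shows that a
groupoid algebra acts by compact operators. The cutoff in
Lemma~\ref{lem-positive} is the familiar way of embedding the module of a
proper action in a regular one. The iteration in
Proposition~\ref{prop-full} is the classical argument that GNS
representations of Banach $*$-algebras are bounded, and Paravicini \cite{Par}
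has studied the Morita equivalence of Banach completions of $\cc(G)$ and
$\cc(H)$. Our contribution is to combine these devices into a proof that
avoids the approximate identity and the Disintegration Theorem.

Section~\ref{sec-background} fixes notation, and Section~\ref{sec-regular}
introduces the kernels. We prove the reduced theorem in
Section~\ref{sec-reduced}, and treat the linking groupoid and the full
algebras in Sections \ref{sec-linking} and~\ref{sec-universal}. All spaces
and groupoids are locally compact and Hausdorff; second countability is not
needed. The only results we import, beyond basic analysis, are general facts
about Hilbert modules from \cite{RW}.

\section{Background}\label{sec-background}

Let $G$ and $H$ be groupoids with Haar systems $\{\lambda^{u}\}$ and
$\{\beta^{v}\}$, so that $\lambda^{u}$ has support $G^{u}=r^{-1}(u)$. On the
convolution $*$-algebra $\cc(G)$ put
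\[
  \|f\|_{I}=\sup_{u\in\go}\max\{\lambda^{u}(|f|),\lambda^{u}(|f^{*}|)\}.
\]
As in \cite{Ren80}, $\cs(G)$ is the completion of $\cc(G)$ for the supremum
of the norms in all $*$-representations bounded by
$\|\cdot\|_{I}$.\footnote{The Disintegration Theorem shows that the
representations continuous in the inductive-limit topology give the same
algebra. We neither use nor reprove this.} The reduced algebra $\csr(G)$ is
the completion for $\|f\|_{r}=\sup_{u}\|(\Ind\delta_{u})(f)\|$, where
$\Ind\delta_{u}$ acts by left convolution on $L^{2}(s^{-1}(u))$, taken with
respect to the image of $\lambda^{u}$ under inversion. We write $I_{G}$ for
the kernel of $\cs(G)\to\csr(G)$.

Fix a \emph{$(G,H)$-equivalence} $Z$. Thus $Z$ carries commuting free and
proper actions of $G$ on the left and $H$ on the right. The structure maps
$r:Z\to\go$ and $s:Z\to\ho$ are continuous open surjections whose fibres are
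the $H$-orbits and the $G$-orbits, respectively. The map
$(\gamma,y)\mapsto(\gamma y,y)$ is a continuous proper bijection, and hence a
homeomorphism,
\begin{equation}\label{eq-homeo}
  G*Z=\{(\gamma,y):s(\gamma)=r(y)\}\longrightarrow
  Z*_{s}Z=\{(x,y):s(x)=s(y)\}.
\end{equation}
So the element ${}_{G}[x,y]\in G$ with ${}_{G}[x,y]\,y=x$ depends
continuously on $(x,y)$. The same holds for the element $[x,y]_{H}\in H$ with
$x\,[x,y]_{H}=y$, defined when $r(x)=r(y)$.

For $z\in Z$ with $r(z)=u$ and $s(z)=v$, define measures on $r^{-1}(u)$ and
$s^{-1}(v)$ by
\[
  \sigma^{u}(\phi)=\int\phi(z\eta)\,d\beta^{v}(\eta),\qquad
  \rho^{v}(\phi)=\int\phi(\gamma^{-1}z)\,d\lambda^{u}(\gamma).
\]
By left invariance, $\sigma^{u}$ depends only on $u$ and $\rho^{v}$ only on
$v$. In particular, $y\mapsto y\eta$ carries $\rho^{r(\eta)}$ to
$\rho^{s(\eta)}$. For $f\in\cc(G)$, $b\in\cc(H)$ and $\phi,\psi\in\cc(Z)$,
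the operations of \cite{MRW} are
\begin{align}
  f\cdot\phi(z)&=\int f(\gamma)\phi(\gamma^{-1}z)\,d\lambda^{r(z)}(\gamma),
    \label{eq-left}\\
  \phi\cdot b(z)&=\int\phi(z\eta)b(\eta^{-1})\,d\beta^{s(z)}(\eta),
    \label{eq-right}\\
  \rip\phi\psi(\eta)&=\int\overline{\phi(y)}\psi(y\eta)\,d\rho^{r(\eta)}(y),
    \label{eq-rip}\\
  \lip\phi\psi(\gamma)&=\int\phi(\gamma y)\overline{\psi(y)}\,
    d\sigma^{s(\gamma)}(y).\label{eq-lip}
\end{align}
The opposite space $\zop=\{z^{-1}:z\in Z\}$ is a copy of $Z$ with $r$ and $s$
interchanged and with actions
$\eta z^{-1}\gamma=(\gamma^{-1}z\eta^{-1})^{-1}$. It is an
$(H,G)$-equivalence, and passing from $\phi$ to the function
$z^{-1}\mapsto\overline{\phi(z)}$ exchanges the two actions and the two inner
products. This is what we mean by \emph{symmetry}.

We use the Stone--Weierstrass Theorem in the following form, where
$(a\otimes b)(x,y)=a(x)b(y)$.

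\begin{lemma}\label{lem-sw}
Let $C\subset Y_{1}\times Y_{2}$ be closed and let $F\in\cc(C)$. There are
nonnegative $k_{j}\in\cc(Y_{j})$ with $|F|\le k_{1}\otimes k_{2}$ such that,
for every $\epsilon>0$, some finite sum of products of functions
$a_{i}\in\cc(Y_{1})$ and $b_{i}\in\cc(Y_{2})$ satisfies
\[
  \Bigl|F-\sum_{i}a_{i}\otimes b_{i}\Bigr|\le\epsilon\,k_{1}\otimes k_{2}
  \quad\text{on $C$.}
\]
\end{lemma}

\begin{proof}
After scaling, assume that $|F|\le1$. Take $k_{j}=1$ on the $j$th projection
of $\supp F$. Approximate $F$ within $\epsilon$ in $C_{0}(C)$ by a sum of
products, and multiply by $k_{1}\otimes k_{2}$.
\end{proof}

The lemma gives the usual proof that the expressions above are continuous. If
$p:Y\to\go$ is continuous and $F$ is continuous and compactly supported on
$\{(y,\gamma):p(y)=r(\gamma)\}$, then
$y\mapsto\int F(y,\gamma)\,d\lambda^{p(y)}(\gamma)$ is a uniform limit of
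continuous functions $\sum_{i}a_{i}(y)\lambda^{p(y)}(b_{i})$; likewise for
$\beta$. By properness this applies, locally in the parameters, to each of
our integrals. The auxiliary point $z$ used to define $\sigma$ and $\rho$ can
be dropped from the parameters because $r$ and $s$ are open. Properness also
gives compact supports. Thus $u\mapsto\sigma^{u}(\phi)$,
$v\mapsto\rho^{v}(\phi)$ and \eqref{eq-left}--\eqref{eq-lip} are continuous
functions of compact support.

Every compact $K\subset\go$ has a \emph{cutoff function}: a nonnegative
$c\in\cc(Z)$ with $\sigma^{u}(c)=1$ for all $u\in K$. Indeed, each
$\sigma^{u}$ is nonzero, so compactness provides $\delta>0$ and a nonnegative
$c_{0}\in\cc(Z)$ with $\sigma^{u}(c_{0})\ge\delta$ on $K$. Take
$c(z)=c_{0}(z)/\max\{\delta,\sigma^{r(z)}(c_{0})\}$.

\section{Regular representations as kernels}\label{sec-regular}

Consider continuous kernels $k(x,y)$ on a product of two spaces carrying
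Radon measures of full support, such that both coordinate projections are
proper on $\supp k$. If the \emph{Schur norm}
\[
  \max\Bigl\{\sup_{x}\int|k(x,y)|\,dy,\ \sup_{y}\int|k(x,y)|\,dx\Bigr\}
\]
is finite, then by Schur's test it bounds the norm of the integral operator
between the $L^{2}$-spaces. The operator determines $k$, and its adjoint has
kernel $(y,x)\mapsto\overline{k(x,y)}$. A product of two such operators has
kernel $\int k(x,y)k'(y,w)\,dy$, and the Schur norm is submultiplicative.
These facts use Fubini's Theorem only for continuous functions of compact
support.

For $z\in Z$, put $u=r(z)$ and $v=s(z)$. Using the measures $\lambda^{u}$ and
$\beta^{v}$, define
\begin{alignat*}{2}
  \pi_{u}(f)&:L^{2}(G^{u})\to L^{2}(G^{u})
     &\quad&\text{with kernel } f(\gamma^{-1}\gamma'),\\
  \pi_{v}(b)&:L^{2}(H^{v})\to L^{2}(H^{v})
     &&\text{with kernel } b(\eta^{-1}\eta'),\\
  T_{z}(\phi)&:L^{2}(H^{v})\to L^{2}(G^{u})
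     &&\text{with kernel } \phi(\gamma^{-1}z\eta).
\end{alignat*}
The support condition holds because the actions are proper. By left
invariance, the suprema over $z$ of the first two Schur norms are $\|f\|_{I}$
and $\|b\|_{I}$. The row and column integrals of the third kernel are
$\sigma^{s(\gamma)}(|\phi|)$ and $\rho^{s(\eta)}(|\phi|)$, so the supremum of
its Schur norms is
\[
  \|\phi\|_{I}:=\max\Bigl\{\sup_{u}\sigma^{u}(|\phi|),\
  \sup_{v}\rho^{v}(|\phi|)\Bigr\}<\infty.
\]
We may therefore form
\[
  \pi_{G}=\bigoplus_{z\in Z}\pi_{r(z)},\qquad
  \pi_{H}=\bigoplus_{z\in Z}\pi_{s(z)},\qquad
  T=\bigoplus_{z\in Z}T_{z}.
\]
All three maps are injective, since every value of $f$, $b$ or $\phi$ is a
value of one of its kernels. The unitary induced by $\gamma\mapsto\gamma^{-1}$
intertwines $\pi_{u}$ with $\Ind\delta_{u}$. As $r$ and $s$ are surjective,
$\pi_{G}$ and $\pi_{H}$ are thus $*$-representations with
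\begin{equation}\label{eq-rnorm}
  \|\pi_{G}(f)\|=\|f\|_{r}\qquad\text{and}\qquad\|\pi_{H}(b)\|=\|b\|_{r}.
\end{equation}

\begin{prop}\label{prop-kernels}
For $f\in\cc(G)$, $b\in\cc(H)$ and $\phi,\psi\in\cc(Z)$,
\begin{align*}
  T(f\cdot\phi)&=\pi_{G}(f)T(\phi), &
  T(\phi\cdot b)&=T(\phi)\pi_{H}(b),\\
  \pi_{H}\bigl(\rip\phi\psi\bigr)&=T(\phi)^{*}T(\psi), &
  \pi_{G}\bigl(\lip\phi\psi\bigr)&=T(\phi)T(\psi)^{*}.
\end{align*}
\end{prop}

\begin{proof}
Fix $z$, $u$ and $v$ as above. In terms of kernels, the assertions are
\begin{align*}
  f\cdot\phi(\gamma^{-1}z\eta)
    &=\int f(\gamma^{-1}\gamma')\,\phi(\gamma'^{-1}z\eta)\,
      d\lambda^{u}(\gamma'),\\
  \phi\cdot b(\gamma^{-1}z\eta)
    &=\int\phi(\gamma^{-1}z\eta')\,b(\eta'^{-1}\eta)\,d\beta^{v}(\eta'),\\
  \rip\phi\psi(\eta^{-1}\eta')
    &=\int\overline{\phi(\gamma^{-1}z\eta)}\,\psi(\gamma^{-1}z\eta')\,
      d\lambda^{u}(\gamma),\\
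  \lip\phi\psi(\gamma^{-1}\gamma')
    &=\int\phi(\gamma^{-1}z\eta)\,\overline{\psi(\gamma'^{-1}z\eta)}\,
      d\beta^{v}(\eta).
\end{align*}
The first two are \eqref{eq-left} and \eqref{eq-right} after a left
translation of the variable of integration. The third is \eqref{eq-rip} with
$\rho^{s(\eta)}$ computed from the point $z\eta$. The fourth is
\eqref{eq-lip} with $\sigma^{s(\gamma')}$ computed from the point
$\gamma'^{-1}z$.
\end{proof}

\section{The reduced equivalence theorem}\label{sec-reduced}

\begin{lemma}\label{lem-full}
The inner products $\lip\phi\psi$ span an $I$-norm dense subspace of
$\cc(G)$, and the $\rip\phi\psi$ span an $I$-norm dense subspace of $\cc(H)$.
\end{lemma}

\begin{proof}
Let $f\in\cc(G)$, and let $c$ be a cutoff function for $s(\supp f)$. By
\eqref{eq-homeo}, the formula $F(\gamma y,y)=f(\gamma)c(y)$ defines
$F\in\cc(Z*_{s}Z)$, and
\[
  \int F(\gamma y,y)\,d\sigma^{s(\gamma)}(y)=f(\gamma).
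\]
Lemma~\ref{lem-sw} gives
$|F-\sum_{i}\phi_{i}\otimes\overline{\psi_{i}}|\le\epsilon\,k_{1}\otimes
k_{2}$ with $k_{1},k_{2}$ independent of $\epsilon$. Evaluating at
$(\gamma y,y)$ and integrating in $y$, we obtain the pointwise bound
\[
  \Bigl|f-\sum_{i}\lip{\phi_{i}}{\psi_{i}}\Bigr|
  \le\epsilon\,\lip{k_{1}}{k_{2}}.
\]
The right side has $I$-norm tending to $0$ with $\epsilon$. The second
assertion follows by symmetry.
\end{proof}

\begin{thm}\label{thm-reduced}
Let $G$ and $H$ be locally compact Hausdorff groupoids with Haar systems, and
let $Z$ be a $(G,H)$-equivalence. Then
\[
  \|\phi\|_{r}:=\|\rip\phi\phi\|_{r}^{1/2}=\|\lip\phi\phi\|_{r}^{1/2}
\]
is a norm on $\cc(Z)$, and the operations \eqref{eq-left}--\eqref{eq-lip}
make the completion $\X_{r}$ a $\csr(G)$--$\csr(H)$-imprimitivity bimodule.
In particular, $\csr(G)$ and $\csr(H)$ are Morita equivalent.
\end{thm}

\begin{proof}
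Let $A$, $B$ and $E$ be the operator-norm closures of the ranges of
$\pi_{G}$, $\pi_{H}$ and $T$. By \eqref{eq-rnorm} we may identify $A$ with
$\csr(G)$ and $B$ with $\csr(H)$. Proposition~\ref{prop-kernels} and
Lemma~\ref{lem-full} give
\[
  AE\subset E,\qquad EB\subset E,\qquad \clsp EE^{*}=A,\qquad
  \clsp E^{*}E=B.
\]
So $E$ is an $A$--$B$-imprimitivity bimodule under composition of operators,
with inner products $xy^{*}$ and $x^{*}y$. Both inner products induce the
operator norm, because $\|xx^{*}\|=\|x\|^{2}=\|x^{*}x\|$. By
Proposition~\ref{prop-kernels}, the injection $T$ carries
\eqref{eq-left}--\eqref{eq-lip} to these operations. Hence
$\|\phi\|_{r}=\|T(\phi)\|$, and $T$ identifies $\X_{r}$ with $E$.
\end{proof}

\section{The linking groupoid}\label{sec-linking}

The \emph{linking groupoid} (see \cite{SW} for its history) is the
topological disjoint union $L=G\sqcup Z\sqcup\zop\sqcup H$, with unit space
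$\go\sqcup\ho$ and with inversion exchanging $z$ and $z^{-1}$. Its
multiplication consists of the products in $G$ and $H$, their actions on $Z$
and $\zop$, and the rules $xy^{-1}={}_{G}[x,y]$ and $x^{-1}y=[x,y]_{H}$ for
$x,y\in Z$. These are all continuous. Associativity for triples with a factor
in $G$ or $H$ follows from the action axioms and freeness. The remaining
case, up to inversion, is $(xy^{-1})w=x(y^{-1}w)$; here $x=\gamma y$ and
$w=y\eta$, and both sides equal $\gamma y\eta$.

Let $\check\rho^{v}$ be the image of $\rho^{v}$ under $z\mapsto z^{-1}$. As
in \cite{SW}, put
\[
  \kappa^{u}=\lambda^{u}+\sigma^{u}\quad(u\in\go),\qquad
  \kappa^{v}=\check\rho^{v}+\beta^{v}\quad(v\in\ho).
\]
Let $p_{G}$ and $p_{H}$ be the multipliers given by the characteristic
functions of $\go$ and $\ho$. We regard $\cc(G)$, $\cc(Z)$ and $\cc(H)$ as
subspaces of $\cc(L)$. The \emph{entries} of $F\in\cc(L)$ are $f=F|_{G}$,
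$\phi=F|_{Z}$, $\psi=F^{*}|_{Z}$ and $b=F|_{H}$.

\begin{thm}\label{thm-linking}
The family $\kappa$ is a Haar system for $L$, and
\begin{equation}\label{eq-matrix}
  F\longmapsto
  \begin{pmatrix}\pi_{G}(f)&T(\phi)\\T(\psi)^{*}&\pi_{H}(b)\end{pmatrix}
\end{equation}
extends to an isomorphism of $\csr(L)$ onto the linking algebra of $\X_{r}$.
In particular, $\|f\|_{\csr(L)}=\|f\|_{\csr(G)}$ for $f\in\cc(G)$, likewise
for $H$, and the identity on $\cc(Z)$ extends to an isometric isomorphism of
$\X_{r}$ onto $p_{G}\csr(L)p_{H}$.
\end{thm}

\begin{proof}
Fix $z\in Z$, with $u=r(z)$ and $v=s(z)$. Define homeomorphisms
$j:G^{u}\sqcup H^{v}\to L^{u}$ and $j':G^{u}\sqcup H^{v}\to L^{v}$ by
\[
  j(\gamma)=\gamma,\quad j(\eta)=z\eta,\qquad
  j'(\gamma)=z^{-1}\gamma,\quad j'(\eta)=\eta.
\]
By the definitions of $\sigma$ and $\rho$, they carry $\lambda^{u}+\beta^{v}$
to $\kappa^{u}$ and $\kappa^{v}$, respectively, so these measures have full
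support. Since $j=z\,j'$, left translation by $z$ carries $\kappa^{v}$ to
$\kappa^{u}$. As $Z$ generates $L$, the family $\kappa$ is left invariant. Its
continuity was checked in Section~\ref{sec-background}.

The regular representations of $L$ at $u$ and at $v$ are given by the kernel
$F(l^{-1}l')$ on $L^{u}$ and on $L^{v}$. Pulled back by $j$ or by $j'$, this
kernel becomes
\[
  \begin{pmatrix}
    f(\gamma^{-1}\gamma')&\phi(\gamma^{-1}z\eta')\\[3pt]
    \overline{\psi(\gamma'^{-1}z\eta)}&b(\eta^{-1}\eta')
  \end{pmatrix},
\]
which is the kernel of the $z$th summand of \eqref{eq-matrix}. Every unit of
$L$ is $r(z)$ or $s(z)$ for some $z$. Hence \eqref{eq-matrix} is a
$*$-homomorphism that is isometric for the reduced norm. The closure of its
range is the linking algebra
$\left(\begin{smallmatrix}A&E\\E^{*}&B\end{smallmatrix}\right)$, and $p_{G}$
and $p_{H}$ correspond to the two diagonal projections.
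\end{proof}

\section{The universal norm and the Rieffel correspondence}
\label{sec-universal}

We first construct $\X$. A reader who takes Renault's Equivalence Theorem for
granted can go directly to Theorem~\ref{thm-quotient}.

\begin{lemma}\label{lem-positive}
For $\phi\in\cc(Z)$, the element $\rip\phi\phi$ is positive in $\cs(H)$, and
$\lip\phi\phi$ is positive in $\cs(G)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $H$. For $\Phi$ continuous and compactly
supported on $Z*H=\{(y,\zeta):s(y)=r(\zeta)\}$, put
\[
  Q(\Phi)(\eta)=\iint\overline{\Phi(y,\zeta^{-1})}\,\Phi(y,\zeta^{-1}\eta)\,
  d\rho^{s(\zeta)}(y)\,d\beta^{r(\eta)}(\zeta).
\]
Suppose first that $\Psi=\sum_{i}\theta_{i}\otimes b_{i}$ with
$\theta_{i}\in\cc(Z)$ and $b_{i}\in\cc(H)$. The Gram matrix
$\bigl(\rho^{v}(\overline{\theta_{i}}\theta_{j})\bigr)_{ij}$ is positive and
continuous in $v$, and hence so is its positive square root $(a_{ij}(v))$.
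With $d_{l}(\eta)=\sum_{j}a_{lj}(r(\eta))b_{j}(\eta)$, we get
\[
  Q(\Psi)(\eta)=\sum_{i,j}\int\overline{b_{i}(\zeta^{-1})}\,
  \rho^{s(\zeta)}(\overline{\theta_{i}}\theta_{j})\,b_{j}(\zeta^{-1}\eta)\,
  d\beta^{r(\eta)}(\zeta)=\sum_{l}d_{l}^{*}*d_{l}(\eta).
\]
So $Q(\Psi)$ lies in $\cc(H)$ and is positive in $\cs(H)$.

Now let $c$ be a cutoff function for $r(\supp\phi)$, and put
$\Phi(y,\zeta)=c(y)^{1/2}\phi(y\zeta)$. This has compact support by
properness. Substituting $y\zeta$ for $y$ and then integrating in $\zeta$
first gives
\[
  Q(\Phi)(\eta)=\iint c(y\zeta)\overline{\phi(y)}\phi(y\eta)\,
  d\rho^{r(\eta)}(y)\,d\beta^{r(\eta)}(\zeta)=\rip\phi\phi(\eta).
\]
By Lemma~\ref{lem-sw}, there is $k=k_{1}\otimes k_{2}$ with $|\Phi|\le k$
such that, for each $\epsilon>0$, we have $|\Phi-\Psi|\le\epsilon k$ for some
$\Psi$ as above. Then $|Q(\Phi)-Q(\Psi)|\le(2\epsilon+\epsilon^{2})Q(k)$
pointwise, and $Q(k)\in\cc(H)$. Thus $\rip\phi\phi$ is an $I$-norm limit of
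positive elements.
\end{proof}

\begin{prop}[Renault's Equivalence Theorem]\label{prop-full}
With the operations \eqref{eq-left}--\eqref{eq-lip}, $\cc(Z)$ completes to a
$\cs(G)$--$\cs(H)$-imprimitivity bimodule $\X$.
\end{prop}

\begin{proof}
The algebraic identities of an imprimitivity bimodule hold in $\cc(Z)$,
because they hold in $E$ and the maps $\pi_{G}$, $\pi_{H}$ and $T$ are
injective. The inner products are positive and have dense span, by Lemmas
\ref{lem-positive} and~\ref{lem-full}. In this situation the completion is an
imprimitivity bimodule \cite[Definition~3.9 and Proposition~3.12]{RW},
provided that
\begin{equation}\label{eq-bounded}
  \rip{f\cdot\phi}{f\cdot\phi}\le\|f\|_{\cs(G)}^{2}\,\rip\phi\phi
\end{equation}
and that the symmetric inequality holds. It is enough to prove
\eqref{eq-bounded}.

Let $\X$ be the Hilbert $\cs(H)$-module completion of $\cc(Z)$, with norm
$\|\cdot\|$. Since Schur norms are submultiplicative,
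Proposition~\ref{prop-kernels} gives
\[
  \|\phi\|^{2}\le\|\rip\phi\phi\|_{I}\le\|\phi\|_{I}^{2}
  \qquad\text{and}\qquad
  \|f\cdot\phi\|_{I}\le\|f\|_{I}\|\phi\|_{I}.
\]
Suppose that $\|\phi\|\le1$. By the Cauchy--Schwarz inequality,
\[
  \|f\cdot\phi\|^{2}=\|\rip{\phi}{(f^{*}*f)\cdot\phi}\|
  \le\|(f^{*}*f)\cdot\phi\|
\]
for every $f\in\cc(G)$. Iterating, with powers taken in $\cc(G)$, we find
\[
  \|f\cdot\phi\|^{2^{n+1}}\le\|(f^{*}*f)^{2^{n}}\cdot\phi\|
  \le\|f\|_{I}^{2^{n+1}}\|\phi\|_{I}.
\]
Taking roots and letting $n\to\infty$ yields $\|f\cdot\phi\|\le\|f\|_{I}$.
The left action is therefore an $I$-norm bounded $*$-homomorphism of $\cc(G)$
into the $C^{*}$-algebra of adjointable operators on $\X$. By the definition
of $\cs(G)$, the operator given by $f$ has norm at most $\|f\|_{\cs(G)}$.
Every adjointable operator $S$ satisfies
$\langle Sx,Sx\rangle\le\|S\|^{2}\langle x,x\rangle$, so \eqref{eq-bounded}
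follows.
\end{proof}

We recall the Rieffel correspondence \cite[Theorem~3.22, Lemma~3.23 and
Proposition~3.25]{RW}. For an ideal $J$ of $\cs(H)$, the closed submodule
$\X\cdot J$ equals $\{x\in\X:\rip xx\in J\}$, and similarly on the left. The
ideal $\xind J$ is the unique ideal $K$ of $\cs(G)$ with
$K\cdot\X=\X\cdot J$. With the induced operations, $\X/\X\cdot J$ is a
$\cs(G)/K$--$\cs(H)/J$-imprimitivity bimodule.

\begin{thm}\label{thm-quotient}
We have $\xind I_{H}=I_{G}$, and the identity on $\cc(Z)$ induces an
isomorphism of imprimitivity bimodules from $\X/\X\cdot I_{H}$ onto $\X_{r}$.
\end{thm}

\begin{proof}
The representations $\pi_{G}$ and $\pi_{H}$ extend to the full algebras, with
kernels $I_{G}$ and $I_{H}$. Since $\|T(\phi)\|=\|\phi\|_{r}\le\|\phi\|_{\X}$,
the map $T$ extends to $\X$, and the identities of
Proposition~\ref{prop-kernels} persist by continuity. For $x\in\X$, the
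operators $T(x)^{*}T(x)$ and $T(x)T(x)^{*}$ each vanish exactly when $T(x)$
does. Therefore
\[
  \X\cdot I_{H}=\{x:\rip xx\in I_{H}\}=\ker T
  =\{x:\lip xx\in I_{G}\}=I_{G}\cdot\X,
\]
and so $\xind I_{H}=I_{G}$. The map $\X/\X\cdot I_{H}\to E\cong\X_{r}$ induced
by $T$ preserves the actions and inner products and has dense range. It is
thus an isomorphism.
\end{proof}

Induction of representations is compatible with induction of their kernels
\cite[Proposition~3.24]{RW}. So $\X$ induces representations that factor
through $\csr(H)$ to representations that factor through $\csr(G)$. We finish
by recovering the full analogue of Theorem~\ref{thm-linking}, which is
\cite[Corollary~16]{SW}.

\begin{cor}
The algebra $\cs(L)$ is isomorphic to the linking algebra of $\X$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-linking} and Proposition~\ref{prop-kernels}, sending $F$
to its matrix of entries is a $*$-homomorphism $\Theta$ of $\cc(L)$ onto a
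dense subalgebra of the linking algebra of $\X$. Each entry has $I$-norm at
most $\|F\|_{I}$, so $\|\Theta(F)\|\le4\|F\|_{I}$. Applying this to powers of
$F^{*}*F$ removes the factor $4$, and hence $\Theta$ extends to a surjection
defined on $\cs(L)$.

The inclusions of $\cc(G)$ and $\cc(H)$ in $\cc(L)$ preserve $I$-norms, so
they are contractive for the universal norms. It follows that
$\|\phi\|_{\cs(L)}^{2}=\|\rip\phi\phi\|_{\cs(L)}\le\|\phi\|_{\X}^{2}$ for
$\phi\in\cc(Z)$. Summing over the four entries gives
$\|F\|_{\cs(L)}\le4\|\Theta(F)\|$, so the extension is injective.
\end{proof}

\end{document}
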